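\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ind}{Ind}

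\title[Bounding the fifth dimension]{Bounding the fifth dimension needed for lattice chiral symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constant factors, how many auxiliary fields a local lattice fermion action needs in order to satisfy the Ginsparg--Wilson relation with error $\delta$.
The main observation is that the trace formula for the index is a rational function of each link variable, and must nevertheless stay close to the integers.
We prove that a fifth dimension of length of order $\log^2(1/\delta)$ is necessary and sufficient in the Wilson gauge ensemble, while order $\log(1/\delta)$ is necessary and sufficient on admissible gauge fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In lattice gauge theory the Dirac operator is replaced by a sparse matrix, and this is what makes simulations of quarks possible.
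Chiral symmetry does not survive the replacement in its usual form \cite{NN}.
It can be kept in a modified form \cite{Luscher98} if the operator $D$ obeys the Ginsparg--Wilson relation \cite{GW}.
Writing $D=1+\gamma_5\eps$ with $\eps$ Hermitian, we have
\[
 \gamma_5D+D\gamma_5-D\gamma_5D=\gamma_5(1-\eps^2),
\]
so the relation says that $\eps^2=1$.
The overlap operator \cite{Neuberger} solves it by taking the sign of the Hermitian Wilson Dirac operator $H$.
This solution is not sparse.

Domain-wall fermions \cite{Kaplan,Shamir} recover sparseness by adding a fifth dimension with $L$ slices.
Eliminating the extra fields gives an approximate solution.
Its error is exponentially small in $L$ when $H$ has a spectral gap.
In actual ensembles $H$ has eigenvalues near zero, and a term of order $1/L$ is observed \cite{Antonio}.
Many improved actions have been proposed \cite{Neuberger2,Borici,Chiu,BNO}.
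In particular, Chiu \cite{Chiu} used Zolotarev's approximation, which is optimal among rational functions of a fixed kernel with a prescribed gap.

Much less is known about what a general action can achieve.
Horv\'ath \cite{Horvath} and Bietenholz \cite{Bietenholz} excluded exact solutions of finite range, and Read \cite{Read} proved a related obstruction for free-fermion tensor networks.
These results concern exact solutions without gauge fields and give no rate.
They leave open whether a better action with $L$ auxiliary fields could make the error exponentially small in an ordinary gauge ensemble.

In this paper we show that it cannot, and we find the optimal rate.
Two obstacles stand in the way of a general lower bound.
\begin{itemize}
\item The effective operator need not be a function of any kernel. Its couplings are arbitrary, and they may become large or singular as $L$ grows.
\item The index is a global quantity, whereas the error is measured per lattice site. In a large volume the total error exceeds the spacing of the integers.
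\end{itemize}

Our starting point is the lattice index theorem: the spectral asymmetry of the massive Wilson Dirac operator equals the continuum index for sufficiently fine lattices \cite{Adams,Yamashita,AFFMOY}.
It forces $\frac12\Tr\eps$ to pass from one integer to another.
We deal with the two obstacles as follows.
\begin{itemize}
\item We move a single link along a circle in the gauge group. On that circle $\Tr\eps$ is a rational function of degree $O(L)$, whatever the couplings and the volume. Such a function cannot pass between integers with a mean error smaller than $e^{-O(\sqrt L)}$.
\item We compare the operators before and after the move. Their difference has rank $O(L)$, and the distance of half its trace from the integers is controlled by the error on its image alone.
\end{itemize}

We now summarize the results.
On a fixed lattice, every local action with the correct index has mean error at least $ce^{-C\sqrt L}$, and a domain-wall action attains $O(2^{-\sqrt L})$ (Theorem~\ref{thm:main}).
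This holds at every gauge coupling, and for every real analytic gauge weight.
Theorem~\ref{thm:uniform} gives bounds of the same form with constants independent of the volume.
On admissible gauge fields the optimal error is exponential in $L$ (Theorem~\ref{thm:admissible}).
Thus, in both settings, the fifth dimension of domain-wall fermions can be shortened by at most a constant factor.
To our knowledge, these are the first quantitative lower bounds that do not assume a form for the effective operator.

The analytic tools are classical.
The rate $e^{-c\sqrt L}$ in rational approximation goes back to Newman \cite{Newman}, and for the sign function in $L^1$ to Vyacheslavov \cite{Vyacheslavov}.
Our upper bound inserts Newman's parameters into the action of \cite{Borici,Chiu}.
Our lower bound adapts Gonchar's capacity method \cite{Gonchar} and the pairing argument of Avron, Seiler and Simon \cite{ASS}.

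We do not determine the best constants in the exponents.
The actions are polynomial in the links, possibly after a fixed smearing (Remark~\ref{rem:smearing}).
In the bound that is uniform in the volume, the assumption on the index is replaced by two explicit quantities, which measure topological tunnelling and locality.

Section~\ref{sec:actions} defines the class of actions.
Section~\ref{sec:circles} reduces the problem to circles in the space of gauge fields, and Section~\ref{sec:rational} proves the estimates needed on a circle.
Section~\ref{sec:DW} constructs the domain-wall operators.
The main theorems are stated and proved in Section~\ref{sec:main}.
Admissible gauge fields are treated in Section~\ref{sec:admissible}.

\section{Fermion actions on a lattice}\label{sec:actions}

\subsection{Wilson Dirac operators}

Let $\Lambda=(\Z/\ell\Z)^4$, $V=\ell^4$ and $G=SU(N)$ with $N\ge2$.
The space of gauge fields is $\UU=G^{4V}$, and $\HH=\ell^2(\Lambda;\C^4\otimes\C^N)$.
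The covariant shifts are
\[
 (T_\mu\psi)(x)=U_\mu(x)\psi(x+\hat\mu),\qquad T_{-\mu}=T_\mu^*\qquad(\mu=1,\dots,4).
\]
With Hermitian Dirac matrices we set
\[
 H(U)=\frac{\gamma_5}{8}\Big(3-\sum_{\mu=1}^4\Big(\frac{1-\gamma_\mu}2T_\mu+\frac{1+\gamma_\mu}2T_{-\mu}\Big)\Big).
\]
This is the Hermitian Wilson Dirac operator with mass $-1$, divided by $8$.
Each summand is unitary, so $\|H\|\le7/8$.
We put $\sgn0=1$ and
\[
 \Ind(U)=\tfrac12\Tr\sgn H(U)\in\Z .
\]

A field is \emph{admissible} if $\|1-U_p\|<1/60$ for every plaquette $p$.
We use two known facts.
\begin{enumerate}
\item[(F1)] If the links are unitary and the field is admissible, then $64H^2\ge1/2$ \cite{HJL}. In particular $|H|\ge1/12$, and $\Ind$ is locally constant on admissible fields.
\item[(F2)] There is $\ell_0$ such that for every $\ell\ge\ell_0$ some admissible field has $\Ind\ne0$.
\end{enumerate}
For (F2), take the parallel transports of a smooth connection of instanton number one on the four-torus.
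For large $\ell$ this field is admissible, and $\Ind$ equals the instanton number up to a conventional sign \cite{Adams,Yamashita}.
The trivial field has $\Ind=0$, since at each momentum $H$ is traceless and has a nonzero scalar square.

\subsection{Local actions}

For a word $w=(\mu_1,\dots,\mu_k)$ in $\pm1,\dots,\pm4$, let $T_w=T_{\mu_1}\cdots T_{\mu_k}$ and $|w|=k$.
The empty word is allowed.

\begin{definition}\label{def:action}
A \emph{local action} of length $L\ge1$ and range $\rho\ge1$ is a family
\[
 M(U)=\sum_{|w|\le\rho}K_wT_w=\begin{pmatrix}M_{00}&M_{01}\\M_{10}&M_{11}\end{pmatrix}
 \quad\text{on }\HH\oplus\HH^{\oplus L}.
\]
Here $K_w$ is multiplication by matrices $K_w(x)$ that act on the spin and slice indices and do not depend on $U$.
We require that $\det M_{11}$ does not vanish identically, and that the \emph{effective operator}
\[
 \eps=M_{00}-M_{01}M_{11}^{-1}M_{10}
\]
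is Hermitian wherever it is defined.
We set $Q=\frac12\Tr\eps$.
\end{definition}

Since $\det M_{11}$ is real analytic, $\eps$ is defined almost everywhere.
The couplings $K_w$ are otherwise arbitrary, and all slices may couple to each other.
Every Hermitian expression $X+YZ^{-1}W$ made from four such sparse operators is an effective operator.
This includes the domain-wall operators with Pauli--Villars fields \cite{Shamir,Borici,Chiu,BNO}, partial and continued fractions, and their versions with clover terms.

\begin{definition}
A local action \emph{has the correct index} if $\frac12\Tr\sgn\eps(U)=\Ind(U)$ for almost every admissible $U$.
\end{definition}

For example, this holds if $\|\eps-\sgn H\|<1$ on admissible fields.
When $\eps^2=1$, the number $Q$ is the index of $D$ up to sign \cite{HLN,Luscher98}.
In general $|\lambda-\sgn\lambda|\le|1-\lambda^2|$ for real $\lambda$, so
\begin{equation}\label{eq:Q}
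 \big|Q-\tfrac12\Tr\sgn\eps\big|\le\tfrac12\Tr|1-\eps^2|,\qquad \tfrac12\Tr\sgn\eps\in\Z .
\end{equation}

\subsection{Gauge ensembles}

An ensemble is a probability measure on $\UU$ with a density $W$ with respect to the normalized Haar measure.
We write $\E$ for its expectation and $\E_0$ for the Haar expectation.
The \emph{Wilson ensemble} at coupling $\beta\in\R$ has
\[
 W\propto\exp\Big(\frac\beta N\sum_p\operatorname{Re}\tr U_p\Big).
\]
Changing one link changes this density by a factor of at most $e^{12|\beta|}$.
We measure the breaking of chiral symmetry by the error per site,
\[
 \delta=\frac1V\,\E\Tr|1-\eps^2| .
\]

\section{From gauge fields to circles}\label{sec:circles}

\subsection{Moves of one link}

Let $\T$ be the unit circle with normalized measure $|\cdot|$.
For a link $e$, $g\in G$ and $z\in\T$, define $U^{e,g,z}$ by replacing $U_e$ with
\[
 U_e\,g\diag(z,z^{-1},1,\dots,1)\,g^{-1}.
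\]
We call $z\mapsto U^{e,g,z}$ a \emph{circle}.
We write $U^e$ for $U^{e,g,z}$ with independent Haar distributed $g$ and $z$, and include this randomness in expectations.

Let $z,z'$ be independent and uniform.
If $U$ is Haar distributed, then the three pairs
\begin{equation}\label{eq:pairs}
 (U,U^e),\qquad(U^e,U),\qquad(U^{e,g,z},U^{e,g,z'})
\end{equation}
have the same law.
In the Wilson ensemble their laws agree up to factors bounded in terms of $\beta$ alone.

\subsection{Properties}

Put
\begin{equation}\label{eq:sn}
 s=4N(2\rho+1)^4(L+1),\qquad n=2\rho s .
\end{equation}
Neither number depends on the volume.

\begin{proposition}\label{prop:degree}
Let $M$ be a local action.
\begin{enumerate}
\item If $U$ and $U'$ differ in one link, then $\eps(U)-\eps(U')$ has rank at most $s$.
\item On almost every circle, $Q$ is a rational function of $z$ of degree at most $n$.
\end{enumerate}
\end{proposition}

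\begin{proof}
At most $s$ rows of $M$ depend on a given link.
With primes denoting evaluation at $U'$, we have
\[
 \eps-\eps'=\begin{pmatrix}1&-M_{01}M_{11}^{-1}\end{pmatrix}(M-M')\begin{pmatrix}1\\-(M'_{11})^{-1}M'_{10}\end{pmatrix},
\]
which proves (1).

On a circle, the entries of those rows are Laurent polynomials in $z$ with exponents in $[-\rho,\rho]$.
Let $P$ be the projection onto the first summand $\HH$.
Then
\[
 \det(M+tP)=\det M_{11}\,\det(\eps+t).
\]
Hence $\det M_{11}$ and $\det M_{11}\Tr\eps$ are the two leading coefficients in $t$ of the left side.
Both have exponents in $[-\rho s,\rho s]$.
The first is not identically zero on almost every circle, and (2) follows.
\end{proof}

The moves detect every nonconstant function.

\begin{proposition}\label{prop:poincare}
For every real $F\in L^2(\UU)$, the Haar variance satisfies
\[
 \Var_0F\le(N-1)\sum_e\E_0\,|F(U)-F(U^e)|^2 .
\]
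\end{proposition}

\begin{proof}
For a product measure, the variance is at most the sum of the mean variances in the single variables.
So it suffices to treat one link.

By Schur's lemma, averaging over the move acts on the matrix coefficients of an irreducible representation by a scalar.
This scalar is the proportion of weights, counted with multiplicity, that are trivial on $\diag(z,z^{-1},1,\dots,1)$.
In a nontrivial irreducible representation, the simple raising operators map the zero weight space injectively into the sum of the other weight spaces.
Thus at least half of the weights are nonzero.
A nonzero weight is nontrivial on one of the $N-1$ simple coroot circles, and these circles are conjugate.
The scalar is therefore at most $1-\frac1{2(N-1)}$.
The Peter--Weyl theorem gives the claim.
\end{proof}

\section{Rational functions with almost integer values}\label{sec:rational}

In this section $f$ is a rational function of degree at most $n$, where $n\ge1$ is any integer.

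\subsection{A capacity estimate}

We have no information about where $Q$ changes its value on a circle.
We therefore need a version of Gonchar's bound \cite{Gonchar} that uses only the measures of the sets involved.

\begin{proposition}\label{prop:capacity}
Let $c\in\C$ and $0<\eta<1/2$.
Suppose that the sets
\[
 S_1=\{z\in\T:|f(z)-c|\le\eta\},\qquad S_0=\{z\in\T:|f(z)-c|\ge1/2\}
\]
both have measure at least $p>0$.
Then
\begin{equation}\label{eq:cap1}
 \log\frac1{2\eta}\le\frac{2\pi^2n}{p^2}.
\end{equation}
If moreover $b>0$ and $1-|S_0|-|S_1|\le b$, then
\begin{equation}\label{eq:cap2}
 \log\frac1{2\eta}\;\log\frac p{4b}\le150\,n .
\end{equation}
\end{proposition}

\begin{proof}
Define $\varphi(\zeta)=1$ for $|\zeta-c|\le\eta$, $\varphi(\zeta)=0$ for $|\zeta-c|\ge1/2$, and
$\varphi(\zeta)=\log(2|\zeta-c|)/\log(2\eta)$ in between.
Its Dirichlet integral is $2\pi/\log(1/2\eta)$.
The function $u=\varphi\circ f$ is Lipschitz.
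Since $f$ takes each value at most $n$ times, the Dirichlet integral of $u$ over the unit disc is at most $n$ times that of $\varphi$.

Identify $\T$ with $\R/\Z$, and put $m(h)=\int_0^1|u(t+h)-u(t)|^2dt$.
By the Douglas formula, the harmonic extension of $u|_\T$ has Dirichlet integral $\frac\pi2\int_0^1m(h)\sin^{-2}(\pi h)\,dh$.
The harmonic extension minimizes the Dirichlet integral, and $\sin(\pi h)\le\pi h$.
Hence
\begin{equation}\label{eq:J}
 J:=\int_0^1\frac{m(h)}{h^2}\,dh\le\frac{4\pi^2n}{\log(1/2\eta)} .
\end{equation}
Since $J\ge\int_0^1m\ge2|S_0||S_1|$, we obtain \eqref{eq:cap1}.

Let $S$ be the smaller of $S_0$ and $S_1$, and let $\omega(h)=|S\,\triangle\,(S-h)|$.
Then
\[
 m(h)\ge\omega(h)-2b,\qquad\omega(2h)\le2\omega(h).
\]
Put $h_j=2^{1-j}|S|\le1$ for $j\ge0$.
Because $\int_0^1|S\cap(S-h)|\,dh=|S|^2$, we have
\[
 \int_0^{h_0}\omega\ge2|S|h_0-2|S|^2=\frac{h_0^2}2 .
\]
The doubling inequality then gives $\int_0^{h_j}\omega\ge h_j^2/2$ for every $j$.
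Therefore $\int_0^{h_j}m\ge h_j^2/4$ whenever $h_j\ge8b$.
There are at least $\log_2(p/4b)$ such indices.
Since $\sum_{j:\,h_j\ge h}h_j^{-2}\le\frac43h^{-2}$, it follows that
\[
 J\ge\frac3{16}\log_2\frac p{4b}.
\]
Together with \eqref{eq:J} and $\frac{64}3\pi^2\log2<150$, this proves \eqref{eq:cap2}.
\end{proof}

\subsection{Distance from the integers}

\begin{corollary}\label{cor:step}
Suppose that $f$ is real on $\T$.
Let $c\in\R$, and let $x$ be the measure of $\{z\in\T:|f(z)-c|<1/2\}$.
Then
\[
 \min(x,1-x)\le16\,e^{26\sqrt n}\int_\T\dist(f-c,\Z).
\]
\end{corollary}

\begin{proof}
Suppose not, and put
\[
 p=\tfrac12\min(x,1-x),\qquad\eta=\tfrac12e^{-13\sqrt n},\qquad b=\tfrac p4e^{-13\sqrt n}.
\]
The integral is then less than $\eta b$.
So $\dist(f-c,\Z)\le\eta$ outside a set of measure at most $b$, and every point with this property lies in $S_0\cup S_1$.
We have $|S_0|=1-x\ge p$ and $|S_1|\ge x-b\ge p$.
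Now \eqref{eq:cap2} gives $169n\le150n$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:variance}
Suppose that $f$ is real on $\T$ and that $|f(z)-f(z')|\le n$ there.
Then
\[
 \iint|f(z)-f(z')|^2\le50\,n^3e^{26\sqrt n}\iint\dist\big(f(z)-f(z'),\Z\big).
\]
\end{corollary}

\begin{proof}
We may assume that $f$ is not constant.
Let $I$ be the double integral on the right.
Choose $c=f(z_0)$ such that $d=\dist(f-c,\Z)$ has integral at most $I$.
Let $k(z)$ be the integer nearest to $f(z)-c$, which is unique almost everywhere.
It takes at most $2n+1$ values.

Let $x_j$ be the measure of $\{k=j\}$.
By Corollary~\ref{cor:step} with $c+j$ in place of $c$, the pairs with $k(z)\ne k(z')$ have measure
\[
 \sum_jx_j(1-x_j)\le16(2n+1)e^{26\sqrt n}I .
\]
On these pairs $|f(z)-f(z')|^2\le n^2$.
On the others $|f(z)-f(z')|^2\le d(z)+d(z')$.
Adding the two contributions proves the claim.
\end{proof}

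\section{Domain-wall fermion operators}\label{sec:DW}

\subsection{Construction}

We use a form of the action of \cite{Borici,Chiu}.
Fix $\omega_1,\dots,\omega_L>0$ and a shift $|\sigma|\le1/24$, and put $H_\sigma=H-\sigma$.
For $(\phi,\psi_1,\dots,\psi_L)\in\HH\oplus\HH^{\oplus L}$ write $\psi_0=\phi-\psi_L$, and define
\[
 M(\phi,\psi)=\Big(\phi-2\psi_L,\ \big((\omega_j+H_\sigma)\psi_j-(\omega_j-H_\sigma)\psi_{j-1}\big)_{j=1}^L\Big).
\]
This action has range one.
On an eigenvector of $H_\sigma$ with eigenvalue $x$, the block $M_{11}$ has determinant $\prod(\omega_j+x)+\prod(\omega_j-x)$.
This is a polynomial in $x^2$ with positive coefficients, so $M_{11}$ is always invertible.
Solving the bulk equations gives
\begin{equation}\label{eq:R}
 \eps=R(H_\sigma),\qquad R=\frac{1-\tau}{1+\tau},\qquad\tau(x)=\prod_{j=1}^L\frac{\omega_j-x}{\omega_j+x}.
\end{equation}
The function $R$ is odd, and it has positive real part in the right half-plane.
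By (F1), $\sgn\eps=\sgn H$ on admissible fields.
So the action has the correct index.

\subsection{Properties}

In the rest of this section, let $L\ge16$ and $\omega_j=e^{-j/\sqrt L}$, following \cite{Newman}.

\begin{proposition}\label{prop:newman}
We have $|R|\le2$ on $[-1,1]$, and $\|R-\sgn\|_{L^1[-1,1]}\le14\cdot2^{-\sqrt L}$.
\end{proposition}

\begin{proof}
For $0\le x\le\omega_L$ we have $0\le\tau\le1$, so $0\le R\le1$.
For $\omega_L\le x\le1$, at least $\sqrt L-1$ indices satisfy $|\log(x/\omega_j)|\le1$.
Each of the corresponding factors of $\tau$ has modulus at most $\tanh\frac12<\frac12$, and the others have modulus at most one.
Thus $|\tau|\le2\cdot2^{-\sqrt L}\le1/8$ and $|R-1|\le3|\tau|$.
Since $\omega_L=e^{-\sqrt L}$, the claim follows.
\end{proof}

Fix a smooth probability density $\pi_0$ supported in $[-1/24,1/24]$.
Let $\delta_\sigma$ be the error of the action with shift $\sigma$.
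Apply $|1-R^2|\le3|R-\sgn|$ to each of the $4NV$ eigenvalues of $H_\sigma$, and integrate over $\sigma$.
In every ensemble and every volume we obtain
\begin{equation}\label{eq:upper}
 \int\delta_\sigma\,\pi_0(\sigma)\,d\sigma\le\bar\delta:=168N\|\pi_0\|_\infty\,2^{-\sqrt L}.
\end{equation}
Averaging over the shift avoids any assumption on the density of small eigenvalues of $H$.

\begin{proposition}\label{prop:influence}
For each link $e$, let $U^{(e)}$ differ from $U$ only at $e$.
There is an absolute constant $C$ such that
\[
 \sum_e\big\|\big(\eps(U^{(e)})-\eps(U)\big)v\big\|^2\le CL^2e^{2\sqrt L}\|v\|^2\qquad(v\in\HH).
\]
\end{proposition}

\begin{proof}
A real odd rational function with positive real part in the right half-plane has only simple poles, which are imaginary and have positive residues.
Since $R(0)=0$, we can write
\[
 R(x)=c_0x+\sum_k\frac{c_k}{x-iy_k},\qquad c_0\ge0,\quad c_k>0,\quad y_k\in\R\setminus\{0\}.
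\]
Let $1_e$ be the projection onto the two end points of $e$.
Then
\[
 \|(H(U^{(e)})-H(U))v\|\le\|1_ev\|,\qquad\sum_e\|1_ev\|^2=8\|v\|^2 .
\]
The resolvent identity gives
\[
 \big\|\big(\eps(U^{(e)})-\eps(U)\big)v\big\|\le c_0\|1_ev\|+\sum_k\frac{c_k}{|y_k|}\big\|1_e(H_\sigma(U)-iy_k)^{-1}v\big\| .
\]
Take the $\ell^2$ norm in $e$.
The result is at most $\sqrt8\,\|v\|$ times
\[
 c_0+\sum_k\frac{c_k}{y_k^2}=R'(0)=\sum_j\frac1{\omega_j}\le Le^{\sqrt L}.\qedhere
\]
\end{proof}

\section{Main theorem}\label{sec:main}

\subsection{Pairs of approximate involutions}

Half the trace of the difference of two Hermitian involutions is an integer.
The next proposition is a quantitative form of the proof of this fact in \cite{ASS}.
Its bound does not involve the size of the matrices.
We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{proposition}\label{prop:pair}
Let $a$ and $b$ be Hermitian matrices such that $A=(a-b)/2$ has rank at most $s$, where $s\ge1$.
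Put
\[
 \theta=\|(1-a^2)A\|_2+\|(1-b^2)A\|_2 .
\]
Then $\dist(\Tr A,\Z)\le9s^2\theta^{1/3}$.
\end{proposition}

\begin{proof}
It suffices to prove the bound $9s^2t$ for every $t\in(0,1/4]$ with $\theta\le t^3$.
With $B=(a+b)/2$ we have
\[
 AB+BA=\tfrac12(a^2-b^2),\qquad A^2+B^2-1=\tfrac12(a^2+b^2)-1 .
\]
On the spectral subspace $|A|\ge t$, both operators have Hilbert--Schmidt norm at most $\theta/2t\le t^2/2$.
In particular $\|A\|\le1+t$.

Let $I$ be an interval contained in $[t,1-t]$ or in its negative, and let $\Pi$ be the spectral projection of $A$ for $I$.
For a unit vector $v$ in its image,
\[
 \|Bv\|^2\ge1-(1-t)^2-t^2/2\ge t .
\]
Let $\Pi'$ be the spectral projection of $A$ for the points at distance at least $t$ from $-I$.
In an eigenbasis of $A$, the entries of $AB+BA$ are $(\lambda_i+\lambda_j)B_{ij}$.
Hence $\|\Pi'B\Pi\|_2\le t/2<\sqrt t$, and $(1-\Pi')B$ is injective on the image of $\Pi$.
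So $A$ has at least as many eigenvalues in the open $t$-neighbourhood of $-I$ as in $I$.

Call $\lambda\in[t,1-t]$ regular if its distance from every $|\lambda_i|$ is at least $t$.
Apply the preceding result to an interval with regular end points, and to its negative.
It follows that
\[
 h(\lambda)=\#\{i:\lambda_i>\lambda\}-\#\{i:\lambda_i<-\lambda\}
\]
takes one integer value $k$ at all regular points.
Put $k=0$ if there are none.
The other points of $[0,1]$ have measure at most $2t+2st$.
Moreover $|h|\le s$, and $h=0$ beyond $1+t$.
Since $\Tr A=\int_0^\infty h$, we conclude that
\[
 |\Tr A-k|\le2s(2t+2st)+st\le9s^2t .\qedhere
\]
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Fix $N$, $\rho$ and $\ell\ge\ell_0$.
Fix an ensemble whose density satisfies $\E_0W^{-\alpha}<\infty$ for some $\alpha>0$.
\begin{enumerate}
\item Every local action of length $L$ and range $\rho$ with the correct index satisfies
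\[
 \delta\ge c\,e^{-C\sqrt L}.
\]
Here $C$ depends only on $N,\rho,\alpha$, and $c>0$ only on $N,\ell,\alpha,W$.
\item For every $L\ge16$ there is a domain-wall action of length $L$ with the correct index and $\delta\le C'2^{-\sqrt L}$, where $C'$ depends only on $N$.
\end{enumerate}
\end{theorem}

The condition on $W$ holds in the Wilson ensemble at every coupling.
By the {\L}ojasiewicz inequality it holds for every real analytic density.
This includes the weights with a factor $\det H^2$ that are used to suppress small eigenvalues \cite{Fukaya,Vranas}, when all topological sectors are summed.

\begin{corollary}\label{cor:length}
In the setting of Theorem~\ref{thm:main}, the least length of an action with the correct index and error at most $\delta$ is of order $\log^2(1/\delta)$ as $\delta\to0$.
\end{corollary}

\begin{remark}\label{rem:smearing}
Suppose that the action is evaluated on smeared links $\Phi(U)$, where $\Phi\colon\UU\to\UU$ is a fixed Lipschitz surjection.
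Stout smearing \cite{MP} and the gradient flow are examples, since they are smooth and homotopic to the identity.
The image of the Wilson measure under $\Phi$ dominates a multiple of the Haar measure.
Thus Theorem~\ref{thm:main}(1) for $W=1$ gives the same lower bound for the smeared action.
\end{remark}

For a bound that is uniform in the volume, put $A_e=\frac12(\eps(U)-\eps(U^e))$.
Let $\KK(U)$ be the average of $\sum_eA_e^2$ over the moves, with $U$ fixed.
We define
\[
 \chi=\frac1V\sum_e\E\,|Q(U)-Q(U^e)|^2,\qquad\kappa=\frac1V\,\E\Tr\KK^2 .
\]

The number $\chi$ is the rate at which the charge $Q$ changes under updates of single links.
If the ensemble satisfies a Poincar\'e inequality, such as Proposition~\ref{prop:poincare} at $\beta=0$, then $\chi$ is at least a constant times the topological susceptibility $\Var Q/V$.
Some such quantity has to appear, since the trivial solution $\eps=\gamma_5$ has $\delta=0$.

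The number $\kappa$ is a weak measure of locality.
Suppose, for example, that $\|\eps\|\le2$ and
\[
 \E\|A_e(x,y)\|\le C_0\,e^{-(\dist(x,e)+\dist(y,e))/\xi}.
\]
Then H\"older's inequality, applied to the terms of $\Tr A_e^2A_{e'}^2$, bounds $\kappa$ in terms of $C_0$, $\xi$ and $N$.

\begin{theorem}\label{thm:uniform}
Consider the Wilson ensemble at any coupling $\beta$.
There are positive constants $c,C,\chi_0,L_0$, depending only on $N,\rho,\beta$, with the following properties.
\begin{enumerate}
\item In every volume, every local action of length $L$ and range $\rho$ with $\|\eps\|\le2$ satisfies
\[
 \kappa\,\delta\ge c\,\chi^{12}e^{-C\sqrt L}.
\]
\item If $L\ge L_0$ and $\ell$ is a multiple of $\ell_0$, there is a domain-wall action of length $L$ with the correct index and
\[
 \|\eps\|\le2,\qquad\chi\ge\chi_0,\qquad\kappa\le e^{5\sqrt L},\qquad\delta\le CL^22^{-\sqrt L}.
\]
\end{enumerate}
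\end{theorem}

Hence, among actions that satisfy the first three inequalities in (2), the conclusion of Corollary~\ref{cor:length} holds uniformly in these volumes.

\subsection{Proof of Theorem \ref{thm:main}}

Part (2) follows from \eqref{eq:upper} by choosing $\sigma$.

For (1), put $\Delta(U)=\min(1,\Tr|1-\eps^2|)$.
By \eqref{eq:Q} we have $\dist(Q,\Z)\le\Delta/2$.
By (F1) and (F2), the admissible fields with $\Ind=0$ and those with $\Ind\ne0$ form nonempty open sets.
Let $p_0>0$ be the smaller of their Haar measures.
It does not depend on the action.
We claim that
\begin{equation}\label{eq:haar}
 \E_0\Delta\ge\frac{p_0}{256NV}\,e^{-26\sqrt n},
\end{equation}
with $n$ as in \eqref{eq:sn}.

We may assume that $\E_0\Delta\le p_0/2$.
Let $S=\{|Q|<1/2\}$.
The action has the correct index.
So by \eqref{eq:Q}, almost every admissible field with $\Delta<1$ lies in $S$ exactly when its index is zero.
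Thus $S$ and its complement both have measure at least $p_0/2$, and $\Var_0 1_S\ge p_0/4$.
By Proposition~\ref{prop:poincare}, some link $e$ satisfies
\[
 \E_0\,|1_S(U)-1_S(U^e)|^2\ge\frac{p_0}{16NV}.
\]
Let $x$ be the proportion of a random circle at $e$ that lies in $S$.
By \eqref{eq:pairs}, the left side equals $\E_0\,2x(1-x)$.
Proposition~\ref{prop:degree} and Corollary~\ref{cor:step} give
\[
 \E_0\,2x(1-x)\le32\,e^{26\sqrt n}\,\E_0\dist(Q,\Z)\le16\,e^{26\sqrt n}\,\E_0\Delta .
\]
This proves \eqref{eq:haar}.

Finally, since $0\le\Delta\le1$, H\"older's inequality gives
\[
 \E_0\Delta\le(\E\Delta)^{\alpha/(1+\alpha)}\,(\E_0W^{-\alpha})^{1/(1+\alpha)} .
\]
We have $\E\Delta\le V\delta$ and $n=O(L)$, so the theorem follows.
\qed

\subsection{Proof of Theorem \ref{thm:uniform}}

In this subsection the constants do not depend on $L$ or $\ell$.

We begin with (1).
By Proposition~\ref{prop:degree}, $A_e$ has rank at most $s$.
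Its norm is at most $2$, and $\Tr A_e=Q(U)-Q(U^e)$.
So $Q$ varies by at most $2s\le n$ on a circle.
Apply Corollary~\ref{cor:variance} on each circle, and compare the laws in \eqref{eq:pairs}.
This gives
\[
 \chi\le Cn^3e^{26\sqrt n}\,\frac1V\sum_e\E\dist(\Tr A_e,\Z).
\]
Let $\theta_e$ be the quantity in Proposition~\ref{prop:pair} for $a=\eps(U)$ and $b=\eps(U^e)$.
That proposition and Jensen's inequality yield
\[
 \chi\le Cn^5e^{26\sqrt n}\Big(\frac1V\sum_e\E\,\theta_e^2\Big)^{1/6}.
\]
By \eqref{eq:pairs} again, the two terms of $\theta_e$ have comparable second moments.
Therefore
\[
 \sum_e\E\,\theta_e^2\le C\,\E\Tr\big[(1-\eps^2)^2\KK\big]
 \le C\big(\E\Tr(1-\eps^2)^4\big)^{1/2}\big(\E\Tr\KK^2\big)^{1/2}.
\]
Since $\|1-\eps^2\|\le3$, the right side is at most $CV(\delta\kappa)^{1/2}$.
We obtain
\[
 \chi\le Cn^5e^{26\sqrt n}(\kappa\delta)^{1/12},
\]
which proves (1).

For (2), we first show that the smoothed Wilson index responds to changes of one link.
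Let $f=\sgn*\pi_0$ and $F(U)=\frac12\Tr f(H(U))$.
The function $f$ is smooth, and $F=\Ind$ on admissible fields by (F1).

\begin{lemma}\label{lem:tunnel}
There is $\chi_0>0$ such that
\[
 \frac1V\sum_e\E\,|F(U)-F(U^e)|^2\ge4\chi_0
\]
whenever $\ell$ is a multiple of $\ell_0$.
\end{lemma}

\begin{proof}
Take an admissible field of index $k\ne0$ on the lattice of side $\ell_0$, and extend it periodically to a field $U_*$ on $\Lambda$.
By Bloch decomposition, $H(U_*)$ is a direct sum of $V/\ell_0^4$ operators on the small lattice with twisted boundary conditions.
The twist does not change the plaquettes.
By (F1) and continuity in the twist, each summand has index $k$.
Hence $F(U_*)=kV/\ell_0^4$, while $F(1)=0$.

Change the $4V$ links from $1$ to $U_*$ one at a time.
At some step we find fields $U',U''$ that differ only at one link $e$ and satisfy
\[
 |F(U')-F(U'')|\ge c_1:=\frac1{4\ell_0^4}.
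\]

Next we check that this difference is stable.
Write $F=\sum_xq_x$ with $q_x=\frac12\tr f(H)(x,x)$.
On $[-1,1]$, the function $f$ is within $O(r^{-10})$ of a polynomial of degree $r$.
So changing links at distance greater than $r$ from $x$ changes $q_x$ by $O(r^{-10})$.
Split the sum over $x$ at distance $r/2$ from $e$.
We find that a common change of $U'$ and $U''$ at distance greater than $r$ from $e$ changes $F(U')-F(U'')$ by $O(r^{-6})$.
Moreover $F$ is Lipschitz in each link, with a uniform constant, because
\[
 |\Tr f(H)-\Tr f(H')|\le\|f'\|_\infty\Tr|H-H'| .
\]

We can therefore fix $r$ and $\eta>0$, independently of $\ell$, with the following property.
Suppose that all links other than $e$ within distance $r$ of $e$ are $\eta$-close to those of $U'$.
Then $F$, as a function of $U_e$, has oscillation at least $c_1/2$.
By the Lipschitz bound, its Haar variance in $U_e$ is at least a fixed positive number.

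This event restricts a bounded number of links, so its probability in the Wilson ensemble is bounded below.
The conditional law of $U_e$ is comparable to the Haar measure.
Proposition~\ref{prop:poincare} for one link now gives a positive lower bound for $\E|F(U)-F(U^e)|^2$.
The same bound holds for the $V$ translates of $e$.
\end{proof}

Let $Q_\sigma$ and $\chi_\sigma$ belong to the action of Section~\ref{sec:DW} with Newman's parameters and shift $\sigma$.
Then
\[
 F_L:=\int Q_\sigma\,\pi_0(\sigma)\,d\sigma=\tfrac12\Tr f_L(H),\qquad f_L=R*\pi_0 .
\]
By Proposition~\ref{prop:newman}, $f_L'\to f'$ uniformly on $[-7/8,7/8]$.
Changing one link changes $H$ by an operator of rank at most $8N$, so it changes the eigenvalue counting function by at most $8N$.
Hence the increments of $F_L-F$ under such changes tend to zero, uniformly in the field and the volume.
Jensen's inequality and Lemma~\ref{lem:tunnel} give
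\[
 \int\chi_\sigma\,\pi_0(\sigma)\,d\sigma\ge2\chi_0
\]
for large $L$.
Together with \eqref{eq:upper}, this shows that some $\sigma$ satisfies
\[
 \chi_\sigma\ge\chi_0+\chi_0\,\delta_\sigma/\bar\delta .
\]
Since $\chi_\sigma\le4(2s)^2$, we obtain both $\chi_\sigma\ge\chi_0$ and $\delta_\sigma\le CL^22^{-\sqrt L}$.
Proposition~\ref{prop:newman} gives $\|\eps\|\le2$.
Proposition~\ref{prop:influence} gives $\|\KK\|\le CL^2e^{2\sqrt L}$, and so $\kappa\le CL^4e^{4\sqrt L}\le e^{5\sqrt L}$ for large $L$.
This proves (2).
\qed

\section{Applications to admissible gauge fields}\label{sec:admissible}

One can avoid the small eigenvalues of $H$ by allowing only admissible fields.
The topological sectors are then separated \cite{Luscher82}, and Theorem~\ref{thm:main} does not apply.
Nevertheless, a single rational function must still reproduce the index in all sectors.

\begin{theorem}\label{thm:admissible}
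Fix $N$, $\rho$ and $\ell\ge\ell_0$.
Consider local actions of length $L$ and range $\rho$ that have the correct index and whose block $M_{11}$ is invertible on all admissible fields.
Let $\delta_L^{\mathrm{adm}}$ be the infimum, over these actions, of
\[
 \sup_{U\text{ admissible}}\|1-\eps(U)^2\| .
\]
Then there is a constant $C$, independent of $L$, such that
\[
 e^{-CL}\le\delta_L^{\mathrm{adm}}\le25\,(3/5)^L .
\]
\end{theorem}

\begin{proof}
The upper bound is the usual one.
Take $\sigma=0$ and $\omega_j=1/4$ in \eqref{eq:R}.
On $[1/12,1]$ we have $|\tau|\le(3/5)^L$ and $|1-R^2|=4|\tau|/(1+\tau)^2\le25|\tau|$.

For the lower bound, choose an admissible field $U_*$ of index $k\ne0$.
After a small perturbation, the eigenvalues of all its links are powers of one root of unity $\zeta$.
Each link then has the form $g\diag(\zeta^{k_1},\dots,\zeta^{k_N})g^{-1}$ with integers $k_i$ of sum zero.
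Replacing $\zeta$ by $z\in\T$ gives a curve $U(z)$ with $U(1)=1$ and $U(\zeta)=U_*$.
There are arcs around $1$ and $\zeta$, of some measure $p>0$, on which $U(z)$ is admissible with index $0$ and $k$ respectively.
None of these choices depends on the action.

The matrix $M(U(z))$ has size $4NV(L+1)$, and its entries are Laurent polynomials of bounded degree.
As in Proposition~\ref{prop:degree}, $Q(U(z))$ is rational of degree at most $C_1L$.
Suppose that the supremum in the theorem is at most $\eta/(2NV)$, where $0<\eta\le1/4$.
Then $\eps$ is invertible on admissible fields, so by continuity its index is correct on all of them.
By \eqref{eq:Q}, we have $|Q|\le\eta$ on the first arc and $|Q|\ge1/2$ on the second.
Inequality \eqref{eq:cap1} gives
\[
 \log\frac1{2\eta}\le\frac{2\pi^2C_1L}{p^2},
\]
and the lower bound follows.
\end{proof}

\end{document}
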